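\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\def\la{\langle}\def\ra{\rangle}
\def\pb{\overline{\partial}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cO{\mathcal{O}}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\CP{\mathbb{P}}
\def\fr{\mathfrak{r}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tot}{tot}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bf Exact correlators of $(2,2)$ and $(0,2)$\\[2mm] hybrid and linear models}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We evaluate the localization integral found by Bertolini and Romo for B- and B/2-twisted hybrid models. We prove their conjectured transformation law and, for a projective base, write every such integral as a period of a rational form. For abelian linear models we reduce the correlators of polynomial operators to a finite sum that is the same in every phase, and we give a criterion for this sum to be exact. The criterion excludes all gauge instanton corrections for the $(0,2)$ deformations of a generic Calabi-Yau hypersurface model, including deformations with non-diagonal and non-linear $E$-couplings. We use the exact formula to derive, for every reflexive polytope, the equality of B/2 and mirror A/2 correlators proposed by Melnikov and Plesser. Finally, we solve the untwisted sector of the octic hybrid, and correct the earlier result for its non-polynomial couplings.
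\end{abstract}

\tableofcontents

\section{Introduction}

Exact information about two-dimensional superconformal theories usually comes from limits in which the path integral collapses to a problem in algebra. The standard example is a Landau-Ginzburg (LG) model, whose B-twisted sphere correlators are Grothendieck residues \cite{Vafa}. There is a $(0,2)$ version of this statement \cite{Mel} for the B/2 twist, which computes the heterotic analogue of the (c,c) ring \cite{ADE} and thereby a set of unnormalized Yukawa couplings. A gauged linear sigma model \cite{Witten} need not have an LG phase, however, and then these results do not apply.

Hybrid models \cite{BMP,BP}, in which an LG theory is fibered over a compact base, form a much larger class. Bertolini and Romo \cite{BR} expressed their correlators as a non-holomorphic Gaussian integral over the non-compact target. They left three problems open: to prove the transformation law used in their examples, to find a holomorphic integral over a cycle, and to evaluate the integrals. The second question was also raised by Chang and Li \cite{CL}. In the $(0,2)$ case there is a further limitation, because the formula counts only constant maps.

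Whether constant maps give the whole B/2 correlator is an older question \cite{Sharpe}. For Calabi-Yau hypersurfaces in toric varieties, McOrist and Melnikov \cite{MM2} found sufficient conditions by analyzing zero modes. Melnikov and Plesser \cite{MP} pointed out that a general argument was missing. They also proposed a mirror map for models with diagonal $E$-couplings, and asked whether it exchanges the A/2 and B/2 correlators. Bertolini \cite{Ber} confirmed this in two examples with an LG phase and gave a non-renormalization argument for the diagonal subfamilies. The obstacle to a general test was the lack of a formula for the B/2 correlators.

We address these problems together. The starting point is that the Gaussian in \cite{BR} can be replaced by any rapidly decreasing form cohomologous to $1$. This proves the transformation law, and suitable choices of the form give residue formulae for bundles of any rank and for all the insertions considered in \cite{BR}. For a polynomial operator $f$ in a linear model the result is
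\begin{equation}\label{eq:intro}
\la f\ra=\sum_{T(t)=c}\frac{f\,\det(\cB|E)\,x_1\cdots x_N}{\det(\partial T_k/\partial\log t_l)}~.
\end{equation}
Here the $T_k=\cB_k^AJ_A$ are gauge-invariant combinations of the $(0,2)$ superpotentials, the $t_l$ are invariant coordinates, and $c$ is a generic constant vector.

We then show that \eqref{eq:intro} is exact for hypersurface models. The argument does not count fermion zero modes. In an instanton background the polynomial operators restrict to a smaller ring, and in that ring an operator of the charge required by the selection rule is BRST trivial. Once exactness is known, the equality proposed in \cite{MP} follows by evaluating \eqref{eq:intro} at one particular value of $c$.

The evaluation of the integrals is purely mathematical. The statement about instantons uses two standard properties of localization, listed in section \ref{ss:inst}. For the mirror comparison we take the A/2 correlators from \cite{MM1,MM2}.

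The paper is organized as follows. Section \ref{s:hyb} reviews the localization integral, and section \ref{s:res} contains the transformation law and the residue formulae. Section \ref{s:glsm} treats linear models and instantons, and section \ref{s:mirror} the mirror map. In section \ref{s:octic} we solve the octic hybrid. Section \ref{s:disc} discusses related work and the limits of our results.

\section{Hybrid models and $S^2$ correlators}\label{s:hyb}

In this section we fix notation, treating the $(2,2)$ and $(0,2)$ theories of \cite{BR} together.

\subsection{The complex of operators}

The target is $Z=\tot(X_1\oplus\cdots\oplus X_n\to B)$, where $B$ is a compact complex manifold of dimension $b$ and the $X_k$ are line bundles. We set $d=b+n$. The fiber coordinates $\phi_k$ have positive $\mathrm{U}(1)_L$ charges $q_k$. The left-moving fermions couple to an equivariant holomorphic bundle $\cE$ of rank $R$, and the superpotential is an equivariant section $J\in H^0(Z,\cE^*)$ with $J^{-1}(0)=B$. The measure is an isomorphism
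\begin{equation}
\Omega_\cE:\wedge^R\cE\to K_Z~,
\end{equation}
which lowers the charge by the level $\fr$ of the $\mathrm{U}(1)_L$ current. In a $(2,2)$ model $\cE=T_Z$, $J=dW$ and $\Omega_\cE(v)=\Omega(v)\,\Omega$, with $\Omega$ the holomorphic volume form.

Let $\theta_A$ be a local holomorphic frame of $\cE$, regarded as odd variables that anticommute with one-forms. The operators belong to the differential graded algebra
\begin{equation}
\cK=\Omega^{0,\bullet}(Z,\wedge^\bullet\cE)~,\qquad \delta=\pb+J_A\frac{\partial}{\partial\theta_A}~,
\end{equation}
where $\Omega^{0,s}(\wedge^r\cE)$ has degree $s-r$. All forms and their derivatives grow at most polynomially along the fibers. The variable $\theta_A$ carries the charge of $J_A$, so $\delta$ preserves charge. As in \cite{BMP,BR}, cohomology classes are represented by \emph{horizontal} elements, which are polynomial in $\phi$ and contain neither $\bar\phi$ nor $d\bar\phi$.

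We extend $\Omega_\cE$ to $\cK$ linearly over forms, and by zero on $\wedge^r\cE$ for $r<R$. We then write $\int\alpha=c_d\int_Z\Omega_\cE(\alpha)$ for a constant $c_d$. Since $\Omega_\cE(\delta\alpha)=\pb\,\Omega_\cE(\alpha)$, Stokes' theorem gives $\int\delta\alpha=0$ for rapidly decreasing $\alpha$. Up to normalization, the contribution of constant maps found in \cite{BR} is
\begin{equation}\label{eq:BR}
\la\omega\ra_0=\int e^{-\delta\xi}\,\omega~,\qquad \xi=\frac{\mathbf v}{4}\,\overline J^A\theta_A~,\qquad \delta\omega=0~,
\end{equation}
where $\mathbf v$ is the worldsheet volume. The index is raised with a Hermitian metric for which $\|J\|$ grows at least like a positive power of $\|\phi\|$. We fix $c_d=\pm(2\pi i)^{-d}$ by requiring $\la1\ra_0=1$ for $Z=\C^d$, $J_A=x_A$ and the standard measure.

\subsection{Changing the Gaussian}

We call a degree zero element $\tau\in\cK$ a \emph{localizer} if it decreases rapidly, together with its derivatives, and $1-\tau=\delta\eta$ for some $\eta\in\cK$. The Gaussian is a localizer, with $\eta=\int_0^1\xi e^{-s\,\delta\xi}ds$. For two localizers and a closed $\omega$ we have
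\begin{equation}
(\tau-\tau')\,\omega=\delta\big((\tau\eta'-\tau'\eta)\,\omega\big)~,
\end{equation}
and the argument of $\delta$ decreases rapidly. Hence, for every localizer,
\begin{equation}\label{eq:loc}
\la\omega\ra_0=\int\tau\,\omega~.
\end{equation}

\section{The transformation law and residue formulae}\label{s:res}

We now construct localizers for which \eqref{eq:loc} can be evaluated.

\subsection{The transformation law}

Let $\cF$ be a holomorphic bundle of any rank, with local frame $\epsilon_k$, and let $T\in H^0(Z,\cF^*)$. Suppose that $\beta\in\cK\otimes\cF^*$ has degree $-1$ and satisfies
\begin{equation}\label{eq:beta}
\delta\beta_k=T_k~.
\end{equation}
The $\beta_k$ are odd, so $\epsilon_k\mapsto\beta_k$ defines an algebra homomorphism $\Phi:\Omega^{0,\bullet}(\wedge^\bullet\cF)\to\cK$ that is linear over forms. We claim that for any localizer $\tau_T$ of the pair $(\cF,T)$,
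\begin{equation}\label{eq:law}
\la\omega\ra_0=\int\Phi(\tau_T)\,\omega~.
\end{equation}
By \eqref{eq:beta}, $\Phi$ intertwines the two differentials on generators, and hence everywhere. It acts pointwise with polynomially bounded coefficients, so it preserves rapid decrease. Thus $\Phi(\tau_T)$ is a localizer, and \eqref{eq:law} follows from \eqref{eq:loc}.

In particular, take $\cF=\cE$ and $\beta_k=\cB_k^A\theta_A$ with $\cB$ holomorphic, so that $T=\cB J$. If $\|T\|$ grows at least like a positive power, its Gaussian is a localizer and
\begin{equation}
\la\omega\ra_0=\int\exp\Big(-\frac{\mathbf v}4\|T\|^2-\frac{\mathbf v}4\,\pb\overline T^k\,\cB_k^A\theta_A\Big)\,\omega~.
\end{equation}
This is the law conjectured in sections 4.4 and 6.5 of \cite{BR}, whose frame is $\partial_A=-\theta_A$. The argument given there fails at the zeros of $\det\cB$. Here $\cB$ is never inverted.

A different localizer is more useful in practice. Suppose $\cF$ is a sum of Hermitian line bundles and the set where all $\|T_k\|\le1$ is compact. Let $\chi_k$ be a smooth function of $\|T_k\|$ that equals $1$ near zero and vanishes for $\|T_k\|\geq1$. Then
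\begin{equation}\label{eq:cut}
\tau=\prod_k\Big(\chi_k+\pb\chi_k\,\frac{\beta_k}{T_k}\Big)
\end{equation}
has compact support. Each factor equals $1-\delta\big((1-\chi_k)\beta_k/T_k\big)$, so $\tau$ is a localizer.

\subsection{Reduction to the base}

We show next that in every hybrid model \eqref{eq:beta} can be solved for $T_k=\phi_k^{p_k}$, $k=1,\dots,n$, with $p_k$ large and $\beta_k$ horizontal. For this it is essential that $\beta_k$ may have components in all the spaces $\Omega^{0,s}(\wedge^{s+1}\cE)$.

The polynomial sections of $\wedge^\bullet\cE$ of charge $q$ form a finite complex $K_q$ of vector bundles on $B$, with differential $J_A\partial/\partial\theta_A$. The homology sheaves of the Koszul complex of $J$ are coherent and supported on $B$. They are therefore annihilated by a power of the ideal of $B$, and their direct images on $B$ are coherent. Since $B$ is compact, only finitely many charges occur in them. It follows that $K_q$ is exact for large $q$.

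For large $p_k$ the Dolbeault complex of $K_{p_kq_k}\otimes X_k^{p_k}$ is then acyclic. The section $\phi_k^{p_k}$ is a closed element of this complex, so it equals $\delta\beta_k$ for a horizontal $\beta_k$.

We insert these $\beta_k$ in \eqref{eq:cut}. If $\omega$ is horizontal, the differential $d\bar\phi_k$ can come only from $\pb\chi_k$. Only the term containing all the $\pb\chi_k$ contributes, and Cauchy's formula in each fiber coordinate gives
\begin{equation}\label{eq:fiber}
\la\omega\ra_0=\frac{\pm1}{(2\pi i)^b}\int_B\Res_{\phi=0}\frac{\Omega_\cE(\beta_1\cdots\beta_n\,\omega)}{\phi_1^{p_1}\cdots\phi_n^{p_n}}~.
\end{equation}
The sign is an orientation convention that depends only on $b$ and $n$. The residue extracts one coefficient of a polynomial.

\subsection{Correlators as periods}

Let $B$ be projective. Choose generic sections $s_0,\dots,s_b$ of a very ample line bundle, so that the affine sets $U_a=\{s_a\neq0\}$ cover $B$. Let $w_a$ be a subordinate partition of unity that depends only on the ratios of the $|s_a|$. The standard map on alternating cochains,
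\begin{equation}
c\mapsto\sum_{a_0,\dots,a_p} w_{a_0}\,\pb w_{a_1}\cdots\pb w_{a_p}\,c_{a_0\dots a_p}~,
\end{equation}
is a quasi-isomorphism from the algebraic \v{C}ech complex to the Dolbeault complex. We may therefore choose $\omega$ and the $\beta_k$ in its image. Finding the $\beta_k$ is then a linear problem for algebraic cochains.

Using $\sum_aw_a=1$, the part of the numerator that contributes to \eqref{eq:fiber} has the form
\begin{equation}
\Omega_\cE(\beta_1\cdots\beta_n\,\omega)=\pb w_1\cdots\pb w_b\wedge\Theta(w)~.
\end{equation}
Here $\Theta$ is a polynomial in $w$. Its coefficients are rational $d$-forms, valued in $\bigotimes_kX_k^{p_k}$ and regular where $s_0\cdots s_b\ne0$. Because these are of type $(d,0)$, we can replace $\pb w_a$ and $\pb\chi_k$ by $dw_a$ and $d\chi_k$ in the integral over $Z$.

We integrate first over the compact level sets of the $d$ real functions $|s_a/s_0|$ and $\|\phi_k\|$. The integral of a holomorphic $d$-form over such a set does not depend on the level. Each $d\chi_k$ then integrates to $\pm1$. The map $w$ from the simplex of ratios $|s_0|:\dots:|s_b|$ to the standard simplex $\Delta_b$ preserves all faces, so it has degree one. We obtain
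\begin{equation}\label{eq:period}
\la\omega\ra_0=\frac1{(2\pi i)^d}\oint_\Gamma\frac{\int_{\Delta_b}\Theta(w)\,d^bw}{\phi_1^{p_1}\cdots\phi_n^{p_n}}~,\qquad
\Gamma=\big\{|s_0|=\dots=|s_b|,\ \|\phi_k\|=1\big\}~,
\end{equation}
with $\Gamma$ suitably oriented. The simplex integral of a polynomial is elementary. Thus every correlator \eqref{eq:BR} is a period of a rational form over one fixed $d$-cycle in $Z\setminus B$.

\subsection{Holomorphic insertions}\label{ss:hol}

There is a simpler formula when the data are holomorphic. Suppose that $T_k=\delta\cB_k$ for $k=1,\dots,d$, with $\cB_k\in H^0(Z,\cE)$, and that $T:Z\to\C^d$ is proper.

For any holomorphic $d$-form $\nu$ on $Z$, the direct image $T_*\nu$ is a $\pb$-closed current of type $(d,0)$. It is therefore a holomorphic form $g_\nu(c)\,d^dc$, and at a regular value of $T$
\begin{equation}\label{eq:trace}
g_\nu(c)=\sum_{T(p)=c}\frac{\nu}{dT_1\wedge\cdots\wedge dT_d}(p)~.
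\end{equation}
If the $T_k$ are homogeneous of positive charge and $\nu$ is homogeneous, so is $g_\nu$. It is constant when the charge of $\nu$ equals that of $T_1\cdots T_d$, and it vanishes when the charge of $\nu$ is smaller.

Let $\omega\in H^0(Z,\wedge^{R-d}\cE)$ be closed. Only the term of \eqref{eq:cut} containing all $d$ factors $\pb\chi_k$ has the form degree needed in \eqref{eq:loc}. Pushing it forward to $\C^d$ and applying Cauchy's formula, we find
\begin{equation}\label{eq:hol}
\la\omega\ra_0=g_\nu(0)~,\qquad \nu=\Omega_\cE(\cB_1\cdots\cB_d\,\omega)~.
\end{equation}
The sign is fixed by our choice of $c_d$. This derivation does not use the bundle structure of $Z$, and it applies equally to orbifolds.

\section{Linear models and instanton corrections}\label{s:glsm}

In this section we apply \eqref{eq:hol} to all phases of an abelian linear model, and then turn to the sectors of non-zero flux. A $(2,2)$ locus is not assumed until section \ref{ss:def}.

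\subsection{The zero-flux sector}

The model has chiral fields $x_1,\dots,x_N$ and a complexified gauge group $G\subset(\C^*)^N$ of dimension $N-d$. It also has neutral multiplets $\Sigma_a$ and Fermi multiplets $\Gamma^A$, the latter outnumbering the former by $d$. The couplings are polynomials $J_A(x)$ and $E^A_a(x)$ with $E_a^AJ_A=0$. We assume that $\mathrm{U}(1)_L\times\mathrm{U}(1)_R$ and the B/2 twist are free of anomalies.

Let $t_1,\dots,t_d$ be a basis of the invariant Laurent monomials, and define $v_i\in\Z^d$ by
\begin{equation}
t^m=\prod_ix_i^{\la m,v_i\ra}~.
\end{equation}
The \emph{polynomial operators} form the ring $S=\C[x]^G$. It is spanned by the $t^m$ with $m$ in the cone defined by $\la m,v_i\ra\ge0$. We assume that this cone has dimension $d$ and that the non-constant monomials in $S$ have positive charge. The point of $\Spec S$ where they all vanish will be called the vertex.

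Each phase is a toric orbifold $Z$ with a projective birational map to $\Spec S$, and all phases share the open torus with coordinates $t$. We assume that $\cE=\operatorname{coker}E$ is a bundle on $Z$. It has rank $d$, and its measure is
\begin{equation}\label{eq:measure}
\Omega_\cE(\cB_1\cdots\cB_d)=\det(\cB|E)\;x_1\cdots x_N\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_d}{t_d}~,
\end{equation}
where $(\cB|E)$ is the square matrix with columns $\cB_k^A$ and $E_a^A$. The zero-flux contribution to a correlator is the integral \eqref{eq:loc} over $Z$.

We call the couplings \emph{regular} if there are $d$ gauge-invariant operators $\cB_k=\cB_k^A(x)\theta_A$ of charge one, with polynomial coefficients, such that the functions
\begin{equation}
T_k=\cB_k^AJ_A\in S
\end{equation}
have the vertex as their only common zero. This is a Zariski open condition on the couplings, because $\operatorname{Proj}S$ is compact.

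For regular couplings $T:Z\to\C^d$ is proper. A generic fiber lies in the open torus, since the complement of the torus has dimension $d-1$. For $f\in S$ of charge $\fr$, section \ref{ss:hol} gives
\begin{equation}\label{eq:main}
\la f\ra_0=\sum_{T(t)=c}\frac{f\,\det(\cB|E)\,x_1\cdots x_N}{\det(\partial T_k/\partial\log t_l)}~.
\end{equation}
Here $c$ is any regular value whose fiber lies in the torus. The right-hand side is a rational function of the couplings and makes no reference to the phase.

\subsection{Vanishing of the instanton contributions}\label{ss:inst}

We will now establish the following statement.

\medskip\noindent
\emph{Suppose that the couplings are regular, that $\fr>0$ and $\fr\ge d-2$, and that the $v_i$ are pairwise linearly independent. Then no sector of non-zero flux contributes to a genus zero correlator of polynomial operators, in any phase. The exact correlator $\la f_1\cdots f_s\ra$ is given by \eqref{eq:main} with $f=f_1\cdots f_s$ if $f$ has charge $\fr$, and is zero otherwise.}
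\medskip

A flux is a one-parameter subgroup of $G$, that is, a vector $\lambda\in\Z^N$ with
\begin{equation}\label{eq:flux}
\sum_i\lambda_iv_i=0~.
\end{equation}
We use two standard properties of localization in the linear model \cite{Witten,MoP,MM2}.
\begin{enumerate}
\item[(i)] The sector $\lambda$ reduces to an integral over the space $Z_\lambda$ of sections $x_i\in H^0(\CP^1,\cO(\lambda_i))$ that generically define a point of $Z$, taken modulo $G$. A polynomial insertion is replaced by its value on these sections.
\item[(ii)] If the locus $J=0$ in $Z_\lambda$ is compact, then BRST-exact insertions decouple from that sector, and its contribution depends continuously on the couplings.
\end{enumerate}
We will not need to know the measure on $Z_\lambda$.

By \eqref{eq:flux}, an invariant monomial that contains a field with $\lambda_i\ne0$ contains one with $\lambda_i<0$. Such a field has no holomorphic sections, while a field with $\lambda_i=0$ is constant. An insertion $f(x(z))$ on $Z_\lambda$ is therefore independent of $z$, and depends only on the image of $f$ in
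\begin{equation}
S_\lambda=S\big/\big(\text{monomials containing some $x_i$ with $\lambda_i\ne0$}\big)~.
\end{equation}
This is the semigroup ring of the face of the cone on which $\la m,v_i\ra=0$ for all $i$ with $\lambda_i\neq0$.

The subgroup $\lambda$ acts on the modes of the $x_i$ with non-negative weights, so their $G$-invariants involve only the fields with $\lambda_i=0$. Hence $Z_\lambda$ is projective over $\Spec S_\lambda$. On the locus $J=0$ the $T_k$ vanish, so this locus lies over the vertex. It is compact, and (ii) applies.

Let $e=\dim S_\lambda$. The main step is to show that
\begin{equation}\label{eq:crit}
e\le\fr\quad\Longrightarrow\quad S_\lambda/(T_1,\dots,T_d)\ \text{ has no non-zero element of charge }\fr~.
\end{equation}
For $e=0$ the ring is $\C$, and the claim follows from $\fr>0$. For $e>0$ we use two facts about the ring of lattice points of a pointed rational cone of dimension $e$ \cite[section 6.3]{BH}. It is Cohen-Macaulay, by Hochster's theorem. Its Hilbert series for any positive grading obeys Stanley's reciprocity law
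\begin{equation}
H(s^{-1})=(-1)^eH_{\rm int}(s)~,
\end{equation}
where $H_{\rm int}$ counts the interior lattice points. These have positive charge, so $H(s)\to0$ as $s\to\infty$.

The $T_k$ all have charge one and cut out the vertex of $\Spec S_\lambda$. Thus $e$ generic linear combinations of them form a system of parameters, and by the Cohen-Macaulay property a regular sequence. The quotient by this sequence is finite-dimensional, with Hilbert series $(1-s)^eH(s)$. This series grows more slowly than $s^e$, so every charge in the quotient is strictly less than $e$. This proves \eqref{eq:crit}.

Suppose now that $e\le\fr$ and that $f=f_1\cdots f_s$ has charge $\fr$. By \eqref{eq:crit}, the insertion agrees on $Z_\lambda$ with $\sum_kg_kT_k$ for some $g_k\in S$. This operator is the BRST variation of $\sum_kg_k\cB_k$, with $\theta_A$ identified with the fermion $\bar\psi_{-,A}$. By (i) and (ii), the sector $\lambda$ does not contribute. Insertions of any other charge vanish by the $\mathrm{U}(1)_L$ selection rule.

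It remains to bound $e$. The $v_i$ are non-zero, so a non-zero solution of \eqref{eq:flux} has at least two non-zero entries. The corresponding $v_i$ are linearly independent, and both vanish on the face. Hence $e\le d-2\le\fr$, which completes the derivation.

\subsection{Deformations of $(2,2)$ models}\label{ss:def}

On the $(2,2)$ locus $E_a^i=Q_i^ax_i$ and $J_i=\partial_iW$, where $Q_i^a$ are the gauge charges. If $x_i$ has $\mathrm{U}(1)_L$ charge $q_i$, then \eqref{eq:measure} gives
\begin{equation}
\fr=d-2\sum_iq_i~.
\end{equation}
Suppose that the monomials of charge one in $S$ vanish simultaneously only at the vertex, and take $T_k=\partial W/\partial\log t_k$. By Euler's identity, a common zero of the $T_k$ on a torus orbit of $\Spec S$ is a singular point of $\{W=0\}$ in that orbit. For generic $W$, Bertini's theorem excludes this on every orbit except the vertex. A generic $(2,2)$ model of this kind is therefore regular.

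Regular couplings are then dense in every irreducible component of the variety $E\cdot J=0$ that passes through such a model. At the remaining non-singular points of the component, $J^{-1}(0)\subset Z$ is compact and so lies over the vertex. Property (ii) still applies there, and the instanton contributions vanish by continuity.

Now let $\Delta$ be a reflexive polytope of dimension $D\ge2$, and set $d=D+1$. Its hypersurface model has fields $x_\rho$ labeled by lattice points of the dual polytope $\Delta^\circ$, among them the vertices and the origin. The vectors $v_\rho=(1,\rho)$ are pairwise independent. The field $x_0$ has charge one and the others are neutral, so $\fr=d-2$. The ring $S$ is that of the cone over $\Delta$, and the monomials of the vertices of $\Delta$ cut out the vertex of $\Spec S$. All our hypotheses hold, and we conclude:

\medskip\noindent
\emph{For every non-singular $(0,2)$ deformation of a generic Calabi-Yau hypersurface model, the B/2 correlators of polynomial operators are independent of the K\"ahler parameters. They are given by \eqref{eq:main}, extended by continuity to non-regular couplings.}
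\medskip

Here a deformation means a point on one of the components just described. The $E$-couplings need not be diagonal or linear, and no LG phase is required. The same conclusion holds for the hybrid $\tot(\cO(-1)^{\oplus2}\oplus\cO^{\oplus2}\to\CP^1)$ with fiber charges $\frac14$, for which \cite{BR} excluded corrections only when $\cE=T_Z$.

\section{The $(0,2)$ mirror map}\label{s:mirror}

We now compare the exact B/2 correlators with the A/2 correlators of the mirror.

\subsection{The two models}

For a lattice point $m\in\Delta$ let
\begin{equation}
\mu_m=\prod_\rho x_\rho^{\la m,\rho\ra+1}=t_0\,t^m~,
\end{equation}
where now $t_0=\prod_\rho x_\rho$ and $t=(t_1,\dots,t_D)$. The map of \cite{MP} applies to diagonal couplings $E_a^\rho=\gamma_a^\rho x_\rho$. After rescaling the fields, these models have
\begin{equation}\label{eq:diag}
x_\rho J_\rho=\sum_m\alpha_m(1+\mathsf b_{m\rho})\mu_m~,\qquad\alpha_0=1~,\qquad \mathsf b_{0\rho}=\mathsf b_{m0}=0~,
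\end{equation}
with all $\alpha_m\ne0$. The matrix $\mathsf b$ has rank $D$, and $\mathsf b_{m\rho}=-1$ whenever $\la m,\rho\ra=-1$. The $\gamma_a$ form a basis of the kernel of the matrix $1+\mathsf b_{m\rho}$. We factor $\mathsf b_{m\rho}=\tilde m\cdot\tilde\rho$ with $\tilde m,\tilde\rho\in\C^D$. On the $(2,2)$ locus one can take $\tilde m=m$ and $\tilde\rho=\rho$.

The mirror has fields $y_m$. For $m\ne0$ their charges $\hat Q_m^a$ form a basis of the integer relations among the non-zero lattice points of $\Delta$. Its $E$-couplings are $\ell_m(\sigma)y_m$ with $\ell_m=\sum_b\hat\gamma^m_b\sigma_b$, where $\sigma$ parametrizes the solutions of
\begin{equation}\label{eq:lin}
\sum_{m\ne0}\ell_m\tilde m=0~,\qquad \ell_0=-\sum_{m\neq0}\ell_m~.
\end{equation}
Its K\"ahler parameters are $\hat\kappa_a=\prod_{m\ne0}\alpha_m^{\hat Q_m^a}$.

The A/2 correlators are given by the Coulomb branch formula of \cite{MM1} together with the quantum restriction formula of \cite{MoP,MM2}. For a homogeneous polynomial $P$ of degree $D-1$, and up to normalization, these read
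\begin{equation}\label{eq:A2}
\la P(\ell)\ra_{\rm A/2}=\sum_\sigma\frac{-\ell_0}{1-\ell_0}\,\frac{P(\ell)}{\hat\cH}~,\qquad
\hat\cH=\det_{a,b}\Big(\sum_{m\ne0}\frac{\hat Q_m^a\hat\gamma_b^m}{\ell_m}\Big)\prod_{m\ne0}\ell_m~.
\end{equation}
The sum runs over the solutions, with $\ell_m\neq0$ for $m\ne0$, of
\begin{equation}\label{eq:bethe}
\prod_{m\ne0}\ell_m^{\hat Q_m^a}=\hat\kappa_a~.
\end{equation}

Set $\cO_m=\alpha_m\mu_m$. We will derive the identity proposed in equation (6.1) of \cite{MP}.

\medskip\noindent
\emph{If the $x_\rho J_\rho$ vanish simultaneously only at the vertex, then}
\begin{equation}\label{eq:mirror}
\la\cO_{m_1}\cdots\cO_{m_{D-1}}\ra_{\rm B/2}=C\,\la\ell_{m_1}\cdots\ell_{m_{D-1}}\ra_{\rm A/2}~.
\end{equation}
\emph{The non-zero factor $C$ is independent of the insertions, of the $\alpha_m$ and of the K\"ahler parameters of the B/2 model. It can be set to one by rescaling a field $\Sigma_a$.}
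\medskip

The hypothesis holds for generic $\alpha$ whenever the mirror $E$-couplings define a bundle on the mirror's ambient toric variety. In that case the $\tilde m$ belonging to any cone of its fan are linearly independent. For each face $F$ of $\Delta$, including $\Delta$ itself, the vectors $(1,\tilde m)$ with $m\in F$ then have rank greater than $\dim F$. A common zero on the corresponding orbit imposes more than $\dim F$ linear conditions on $\alpha$, while the orbit has dimension $\dim F$ modulo scaling.

\subsection{Comparison of the correlators}

By \eqref{eq:diag} we have $x_\rho J_\rho=T_0+\sum_k\tilde\rho_kT_k$, where
\begin{equation}
T_0=\sum_m\cO_m~,\qquad T_k=\sum_m\tilde m_k\cO_m~,\qquad k=1,\dots,D~.
\end{equation}
The vectors $(1,\tilde\rho)$ span $\C^d$. We can therefore solve for the $T_k$ using $\cB_k^\rho=c_k^\rho x_\rho$ with constant $c_k^\rho$, and the couplings are regular. The $c_k$ span a complement to the $\gamma_a$, so $\det(\cB|E)$ is a non-zero constant times $t_0$. We absorb this constant in $C$.

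We evaluate \eqref{eq:main} on the fiber $T=(1,0,\dots,0)$. There $x_\rho J_\rho=1$ for every $\rho$, so the fiber lies in the torus. Put $\ell_m=\alpha_mt^m$ for $m\ne0$, and $\ell_0=-\sum_{m\ne0}\ell_m$. The equations of the fiber become \eqref{eq:lin} together with
\begin{equation}
t_0=\frac1{1-\ell_0}~.
\end{equation}
No solution $t$ of \eqref{eq:lin} has $\ell_0=1$, since this would give a common zero of all the $T_k$.

We may assume that $\alpha$ is generic, as the general case follows by continuity. The $\tilde m$ span $\C^D$, so the solutions are then non-degenerate by Sard's theorem. The column $\partial T/\partial\log t_0$ equals $(1,0,\dots,0)$, and hence
\begin{equation}
\det\frac{\partial T}{\partial\log t}=t_0^D\,\cH~,\qquad\cH=\det_{k,l}\Big(\sum_{m\ne0}\ell_m\tilde m_km_l\Big)~.
\end{equation}

Because $T_0$ is exact, we can replace $\cO_0$ by $-\sum_{m\ne0}\cO_m$ in a correlator. The insertion $P(\cO)$ then becomes $f=t_0^{D-1}P(\ell)$, and \eqref{eq:main} gives
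\begin{equation}\label{eq:B1}
\la P(\cO)\ra_{\rm B/2}=\sum_t\frac{P(\ell)}{(1-\ell_0)\,\cH}~.
\end{equation}
The form $f\,t_0\,d\log t_0\wedge\cdots\wedge d\log t_D$ is holomorphic on $Z$ and has charge $D<d$. Its direct image \eqref{eq:trace} vanishes, which says that $\sum_tP(\ell)/\cH=0$. Subtracting this from \eqref{eq:B1}, we obtain
\begin{equation}\label{eq:B2}
\la P(\cO)\ra_{\rm B/2}=-\sum_t\frac{-\ell_0}{1-\ell_0}\,\frac{P(\ell)}{\cH}~.
\end{equation}

The map $t\mapsto(\alpha_mt^m)_{m\ne0}$ covers the set \eqref{eq:bethe} a fixed number of times, namely the index of the lattice generated by the $m$. Up to this multiplicity, \eqref{eq:A2} and \eqref{eq:B2} are sums over the same points.

Finally we compare the denominators. Let $I$ run over the $D$-element sets of non-zero lattice points of $\Delta$, with complement $I^c$. The Cauchy-Binet formula gives
\begin{equation}
\cH=\sum_I\det(m)_I\det(\tilde m)_I\prod_{m\in I}\ell_m~,\qquad
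\hat\cH=\sum_I\det(\hat Q)_{I^c}\det(\hat\gamma)_{I^c}\prod_{m\in I}\ell_m~.
\end{equation}
The columns of $\hat Q$ span the relations among the $m$, and those of $\hat\gamma$ span the relations among the $\tilde m$. Complementary minors are therefore proportional:
\begin{equation}
\det(\hat Q)_{I^c}=C_1\,\varepsilon_I\det(m)_I~,\qquad\det(\hat\gamma)_{I^c}=C_2\,\varepsilon_I\det(\tilde m)_I~,
\end{equation}
where $C_1,C_2\ne0$ and $\varepsilon_I$ is the sign of the shuffle $(I,I^c)$. Thus $\hat\cH=C_1C_2\,\cH$, and \eqref{eq:mirror} follows.

\section{Example: the octic hybrid}\label{s:octic}

We now solve the main example of \cite{BR}, together with the $(0,2)$ deformation studied there. The target is $Z=\tot(\cO(-2)\oplus\cO^{\oplus3}\to\CP^1)$, with $\cE=T_Z$, $q_k=\frac14$ and $\fr=3$. Let $u$ be the base coordinate, and write $Y=u\phi_1$ and $\Pi=\phi_2\phi_3\phi_4$. With the index $0$ referring to $u$, the superpotential is
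\begin{align}
J_0&=u^7\phi_1^4-\psi_1\phi_1\Pi~,&
J_1&=\tfrac12(1+u^8)\phi_1^3-\psi_1u\Pi~,&
J_a&=\phi_a^3-\psi_aY\Pi/\phi_a~,
\end{align}
for $a=2,3,4$. It has $(2,2)$ supersymmetry when all the $\psi_i$ equal a single $\psi$. The other patch has coordinates $v=1/u$ and $\phi_1'=u^2\phi_1$. We take $\Omega=du\,d\phi_1\cdots d\phi_4$, omit the overall factor due to the $\Z_4$ orbifold, and set $\Psi=(\psi_1\psi_2\psi_3\psi_4)^2$.

\subsection{Polynomial operators}

On a double cover of the torus we use the coordinates $z=(\sqrt{\phi_1},u\sqrt{\phi_1},\phi_2,\phi_3,\phi_4)$. The vector fields $\cB_k=z_k\partial/\partial z_k$ are holomorphic on $Z$. With $\mu=z_1\cdots z_5$ they give
\begin{equation}
T_k=z_k^{n_k}-\psi_{(k)}\mu~,\qquad n_k=(8,8,4,4,4)~,\qquad\psi_{(k)}=(\psi_1,\psi_1,\psi_2,\psi_3,\psi_4)~.
\end{equation}
A common zero satisfies $\mu^8=\Psi\mu^8$, so the couplings are regular for $\Psi\ne1$.

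Since $\Omega=-2\,d^5z$, the form in \eqref{eq:hol} is $\nu=4f\mu\,d^5z$. Dividing by the degree of the cover, we find that $\la f\ra$ is twice the Grothendieck residue of $f\mu\,d^5z/T_1\cdots T_5$. For $f=\prod z_k^{a_k}$ of charge $3$, we expand each $1/T_k$ in powers of $\psi_{(k)}$ and sum the resulting geometric series:
\begin{equation}\label{eq:octpoly}
\la f\ra=\frac{2\prod_k\psi_{(k)}^{j_k}}{1-\Psi}~,\qquad j_k=\frac{a_k+2+K}{n_k}-1~.
\end{equation}
Here $K\in\{0,\dots,7\}$ is the value that makes all the $j_k$ integers. If there is none, $\la f\ra=0$. This reproduces the form found in \cite{BR} and supplies the coefficients. In particular,
\begin{equation}\label{eq:two}
\la Y^6\Pi^2\ra=\frac2{1-\Psi}~,\qquad\psi_1^2\la\Pi^4\ra=\frac{2\Psi}{1-\Psi}~.
\end{equation}

\subsection{Non-polynomial operators}

Let $w(|u|)$ be a smooth function equal to $1$ near $u=0$ and to $0$ near $u=\infty$. We define
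\begin{equation}
\vartheta=\frac{\theta_1}u=\frac{\theta_1'}v~,\qquad a_+=\tfrac12(u^7\phi_1^3-\psi_1\Pi)~,\qquad a_-=\tfrac12(u^{-1}\phi_1^3-\psi_1\Pi)~.
\end{equation}
Then $\delta\vartheta=a_++a_-$. The function $a_+$ is regular at $u=0$, and $a_-$ is regular at $v=0$ because $u^{-1}\phi_1^3=v^7\phi_1'^3$. Hence
\begin{equation}\label{eq:A}
\cA=\delta(w\vartheta)-a_-=a_+-\delta\big((1-w)\vartheta\big)=\pb w\,\vartheta+wa_+-(1-w)a_-
\end{equation}
is globally defined and closed. It has charge $\frac34$, and the non-polynomial (``first row'') classes of \cite{BR} are polynomial multiples of it.

Two identities determine its products. The first follows from $J_0=2\phi_1a_+$:
\begin{equation}\label{eq:id1}
u^k\phi_1\,\cA=\delta\Big(\tfrac12u^k\theta_0-(1-w)u^{k-1}\phi_1\theta_1\Big)~,\qquad k=0,1,2~.
\end{equation}
The vector field on the right is global, since near $v=0$ it equals $-\frac12v^{2-k}\partial_v$. For the second, let $h=w^2a_++(1-w)^2a_-+\frac12\psi_1\Pi$. Then
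\begin{equation}\label{eq:id2}
\delta(h\vartheta)=\cA^2+a_+a_-+\tfrac12\psi_1\Pi\,(a_++a_-)=\cA^2+\tfrac14\big(Y^6-\psi_1^2\Pi^2\big)~.
\end{equation}
The element $h\vartheta$ is also global, because $h=\frac12u^7\phi_1^3$ near $u=0$ and $h=\frac12v^7\phi_1'^3$ near $v=0$.

By \eqref{eq:id1}, $\cA$ annihilates in cohomology every global monomial that contains $\phi_1$. Since $J_a=\delta\theta_a$, it also annihilates $\phi_a^3$, and hence every monomial of degree greater than $6$ in the fiber coordinates. The only monomial of degree $6$ that can survive is $\Pi^2$. Combining this with \eqref{eq:two} and \eqref{eq:id2}, we find for every polynomial operator $f$
\begin{equation}\label{eq:octfull}
\la\cA f\ra_0=0~,\qquad\la\cA^2f\ra_0=-\tfrac12\times\big(\text{coefficient of $\Pi^2$ in $f$}\big)~,\qquad\la\cA^3f\ra_0=0~.
\end{equation}
On the $(2,2)$ locus only constant maps contribute, and these values are exact.

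We can check the value $-\frac12$ at $\psi_i=0$ directly from \eqref{eq:period}. Take $\beta_a=\theta_a$, and set $e_1=2\phi_1\theta_1-u\theta_0$ and $e_2=u^{-7}\theta_0$, so that $\delta e_1=\delta e_2=\phi_1^4$. Then
\begin{equation}
\beta_1=\phi_1^4\big(we_1+(1-w)e_2\big)-\pb w\,e_1e_2
\end{equation}
satisfies $\delta\beta_1=\phi_1^8$. The coefficient of $u^{-1}\phi_1^7\,\pb w\,\theta_0\theta_1$ is $2$ in $\beta_1Y^6$ and $-3w(1-w)$ in $\beta_1\cA^2$. Integrating over $0\le w\le1$ gives $2$ and $-\frac12$, as required.

The last equation in \eqref{eq:octfull} proves a vanishing that \cite{BR} inferred from the quantum symmetry of the LG phase. The second equation corrects the list of correlators with two non-polynomial insertions in section 5.1.2 of that paper, and the resulting prediction for twisted LG operators. The constant left undetermined there is $I_0'=-1$, so the pole at $\psi^8=1$ cancels. The other four entries vanish.

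The origin of the discrepancy is visible if we take $w=1/(1+|u|^2)$ in \eqref{eq:A}, which changes $\cA$ by an exact term. Up to an overall sign we recover the operator of \cite{BR}, except that the coefficient of $\psi\Pi$ is the function $\frac12-w$. In \cite{BR} this coefficient is a constant, and the operator is then not closed for $\psi\ne0$.

\section{Discussion}\label{s:disc}

Several of our tools have precedents in residue theory. Forms such as \eqref{eq:cut} are a variant of Andersson's weights \cite{And}, and similar cut-off operators appear in \cite{CL}, where the Gaussian integral is identified with a virtual residue for holomorphic insertions and $R=d$. L\"ark\"ang \cite{Lar} extended the classical transformation law to residue currents using morphisms of complexes, which is also the mechanism behind \eqref{eq:law}. The additional step for hybrids is to allow $\beta$ to have higher form components, so that $J$ can always be traded for powers of the fiber coordinates.

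On the $(2,2)$ locus of a hypersurface model, \eqref{eq:main} reduces to the known toric residue \cite{CCD,Mav}. There \eqref{eq:mirror} reduces to the conjecture of Batyrev and Materov \cite{BM}, proved in \cite{SV,Bor}, and our comparison of the two sums follows the approach of \cite{SV}. The substitution $\ell_m=\alpha_mt^m$ was used in \cite{MP} to match singular loci. Gu and Sharpe \cite{GS} matched correlators for $(0,2)$ mirrors of Fano toric varieties, and Lu \cite{Lu} proved the Coulomb branch summation formula for a class of smooth toric varieties. The ingredient we add is the exact B/2 correlator of the compact Calabi-Yau model. Non-polynomial $(2,2)$ couplings were studied in geometric phases in \cite{Mav}, and products of twisted LG operators in \cite{Shk}.

Our results have several limits. The vanishing of instantons is a statement about the linear model and rests on properties (i) and (ii). It covers polynomial insertions and bundles of rank $d$. When $\fr<d-2$, as for complete intersections of higher codimension, it removes only the fluxes with $\dim S_\lambda\le\fr$, and we do not know whether the others contribute. We have not treated twisted sectors of the hybrid orbifold. Finally, \eqref{eq:main} gives exact correlators for non-diagonal $E$-couplings, to which the map of \cite{MP} does not apply. Any extension of that map will have to reproduce them.

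\end{document}
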